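\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\ox}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\brank}{\underline{R}_s}
\newcommand{\detn}{\det\nolimits_n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Flattenings over Skew Fields and the Determinant]{Koszul-Young Flattenings over Skew Fields and Symmetric Border Rank of the Determinant}
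\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the symmetric border rank of the $n\times n$ determinant is at least $\frac13\binom{2n}{n}$. This is within a factor of $3$ of the most that any flattening can prove. Sharper bounds are given for small $n$.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric border rank counts the powers of linear forms needed to approximate a polynomial. For the $n\times n$ determinant it is known only when $n\leq3$. For general $n$, the best lower bound we know of in the literature was obtained by Farnsworth \cite{Farn} with the Koszul-Young flattenings of \cite{LandOtt}. In this paper we raise it by a factor of order $\sqrt n$. We work over $\C$.

\begin{definition}
The symmetric rank $R_s(F)$ of a form $F$ of degree $n$ is the least $r$ such that $F$ is a sum of $r$ $n$th powers of linear forms. The symmetric border rank $\brank(F)$ is the least $r$ such that $F$ is a limit of forms of symmetric rank at most $r$.
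\end{definition}

\begin{theorem}\label{main}
For $n\geq2$,
\[
\brank(\detn)\geq\frac13\binom{2n}{n}.
\]
\end{theorem}

\begin{remark}
The catalecticant bound is $\binom{n}{\lfloor n/2\rfloor}^2$ \cite{LandTeit}, and \cite{Farn} multiplies it by $1+O(n^{-3})$. Both are asymptotic to $\frac{2\cdot4^n}{\pi n}$. Our bound is asymptotic to $\frac{4^n}{3\sqrt{\pi n}}$. It exceeds that of \cite{Farn} for $n=9$ and for all $n\geq11$.
\end{remark}

\begin{theorem}\label{small}
For $n=4,5,6,7,8,10$, the number $\brank(\detn)$ is at least
\[
44,\quad179,\quad561,\quad2190,\quad8243,\quad66234,
\]
respectively.
\end{theorem}

\begin{remark}
In these cases \cite{Farn} gives $38$, $107$, $410$, $1259$, $4956$ and $63894$. So the bounds of \cite{Farn} are improved for every $n\geq4$. For $n=3$ the exact value is $17$ \cite{CGLV,CHL}.
\end{remark}

It is useful to set Theorem \ref{main} beside what is known for cactus rank. The cactus rank of $\detn$ is at least $\frac12\binom{2n}{n}$ \cite{Shafiei}, and even at least $\binom{2n}{n}-\binom{2n-2}{n-1}$ \cite{DerkTeit}, but neither argument applies to border rank. It is at most $\binom{2n}{n}$, the length of the apolar algebra \cite{BernRan}. Flattenings cannot prove a lower bound larger than the cactus rank \cite{Galazka,Bucz}. Hence Theorem \ref{main} has the best order of growth available to flattenings.

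We have not been able to replace $\frac13$ by $1-o(1)$, and we do not pass the cactus barrier. (See \cite{DolMich} for nonlinear methods that pass it for other tensors.) The upper bounds for $R_s(\detn)$ in \cite{JohnsTeit,JuChoiKim} are superexponential, so the growth of $\brank(\detn)$ is not determined here.

The proof has two parts. Section \ref{secPrelim} turns the Koszul homology of the apolar algebra into a lower bound, using the supernatural bundles and the alternating sums of Eisenbud and Schreyer \cite{ES}. Syzygies of the apolar ideal of the determinant were studied earlier in \cite{AlperRow,BoijTeit}. Section \ref{secMain} constructs $2n-1$ commuting linear forms, with coefficients in a skew field, whose Koszul homology is as small as its Euler characteristic allows. Noncommutative rank was applied to tensor rank in \cite{DerkMakam}. The idea that an obstruction to maximal rank inherits the symmetries of the object is borrowed from the theory of stability conditions (see \cite{FuLiZhao}), although we use no results of that theory.

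\section{Background}

Let $A$ and $B$ have dimension $n\geq2$, and put $V=A\ox B$ and $L=SL(A)\times SL(B)$. Let $S$ be the symmetric algebra of $V$, with irrelevant ideal $\fm$. Let $x_a$ be a basis of $V$, with dual basis $\xi_a$. Put $\Gamma_d=(S_d)^*$ and $\Gamma=\bigoplus_d\Gamma_d$. This is an $S$-module in which $V$ maps $\Gamma_d$ to $\Gamma_{d-1}$. We regard a form $F$ of degree $n$ on $V$ as an element of $\Gamma_n$. Its apolar algebra $\cA_F$ is $S$ modulo the kernel of $f\mapsto fF$.

The Lie algebra $\fg=\mathfrak{sl}(A\oplus B^*)$ is graded as $\fg_{-1}\oplus\fg_0\oplus\fg_1$, where $\fg_1=V$ and $\fg_0=\mathrm{Lie}(L)\oplus\C\eta$, with $\eta$ the grading element. Put $\fp=\fg_0\oplus\fg_1$. The irreducible $\fg$-module
\[
\cA=\textstyle\bigwedge^n(A\oplus B^*),\qquad \cA_k=\bigwedge^kA\ox\bigwedge^{n-k}B^*,
\]
is a graded module over $S=U(\fg_1)$. By irreducibility it is generated by $\cA_0$ and its socle is $\cA_n$. For $x\in V$, the map $x^n:\cA_0\to\cA_n$ is $n!\det x$. So $\cA$ is the apolar algebra of $\detn$. Its Hilbert series is $h(t)=\sum_k\binom nk^2t^k$, and $h(1)=\binom{2n}n$.

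An \emph{equivariant module} is a graded $S$-module with a compatible rational action of $L$. We make it a $\fp$-module by letting $\eta$ act as $k-\frac n2$ in degree $k$. A module is \emph{torsion} if each element is killed by a power of $\fm$. Complexes are indexed homologically.

\begin{definition}
Let $D$ be a skew field with $\C$ in its center. A \emph{commuting family} of length $m$ consists of elements $w_j=\sum_aY_{ja}\ox x_a$ of $D\ox V$, $1\leq j\leq m$, that commute in $D\ox S$. For a complex $X$ of graded $S$-modules, let $w_j$ act on $D\ox X$ from the left, and form the Koszul complex $\bigwedge^\bullet\C^m\ox D\ox X$, with $\C^m$ in internal degree $1$. We write $\cK_{q,z}(X)$ for its homology in homological degree $q$ and internal degree $z$. It is a right vector space over $D$.
\end{definition}

The functors $\cK_{q,z}$ have long exact sequences and commute with direct limits. On a module they vanish unless $0\leq q\leq m$. We will often use that
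\begin{equation}\label{hyper}
\cK_{q,z}(X)=0\quad\text{if}\quad\cK_{q-k,z}(H_k(X))=0\text{ for all }k.
\end{equation}

\begin{prop}[{\cite[\S\S2.4, 2.6, 7.5]{Cohn}, \cite{BergDicks}, \cite[Ch.~4]{Schofield}}]\label{cohn}
Let $\cN$ be a bimodule over a skew field $D$, with tensor ring $\cT$. Then $\cT$ is a free ideal ring, and its universal localization at all full matrices is a skew field $D'$. The rank over $D'$ of a matrix over $\cT$ is at least the rank of its image under any homomorphism from $\cT$ to a skew field. Moreover $\Tor_1^\cT(D',D')=0$.
\end{prop}

Computing this Tor group from $0\to\cT\ox_D\cN\ox_D\cT\to\cT\ox_D\cT\to\cT\to0$ shows that the map
\begin{equation}\label{deriv}
D'\ox_D\cN\ox_DD'\to D'\ox_DD',\qquad\alpha\ox\nu\ox\beta\mapsto\alpha\nu\ox\beta-\alpha\ox\nu\beta,
\end{equation}
is injective.

Let $\mathbf O$ be the category of $\fg$-modules that are unions of modules in the parabolic category $\cO^\fp$. Its objects are graded by $\eta$, and they split according to generalized central character. Let $\mathbf O_\cA$ be the part containing $\cA$. Call a central character \emph{singular} if it is integral but is not that of a finite dimensional module.

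\begin{prop}[{Translation to the walls, see \cite[Ch.~7]{Humph}}]\label{transl}
For each simple root $\alpha$ there is an exact functor $T_\alpha$ from $\mathbf O_\cA$ to modules with a singular generalized central character, with an exact left adjoint $T^\alpha$. Both are given by tensoring with a finite dimensional module and projecting to a central character. A simple module in $\mathbf O_\cA$ is killed by all the $T_\alpha$ if and only if it is $\cA$.
\end{prop}

\section{A Preliminary Result}\label{secPrelim}

Fix a commuting family of length $m\geq2$. Let $C=\C[t_1,\dots,t_m]$ act on $D\ox M$ by $t_j\mapsto w_j$, for any graded $S$-module $M$. Put $\beta_{p,y}=\dim_D\cK_{p,y}(\cA)$. These are the graded Betti numbers of $D\ox\cA$ over $C\ox D^{\mathrm{op}}$, and
\begin{equation}\label{euler}
\sum_p(-1)^p\beta_{p,y}=c_y,\qquad\text{where}\quad\sum_yc_yt^y=(1-t)^mh(t).
\end{equation}

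\begin{lemma}\label{flat}
Let $\phi:G\to G'$ be a map of rank $\rho$ between finitely generated graded free $C$-modules. Let $\rank\phi(F)$ be the rank over $D$ of the degree $0$ part of $\phi\ox_C(D\ox\cA_F)$. Then $\rank\phi(F)\leq\rho\,\brank(F)$.
\end{lemma}

\begin{proof}
Apply $\phi$ to $(G\ox_C(D\ox S))_0$, and then apply $f\mapsto fF$. The result is a matrix over $D$ that depends linearly on $F$ and has rank $\rank\phi(F)$. If $F=\ell^n$, then $\cA_F$ is a quotient of $\C[s]$, on which $x\in V$ acts as $\ell(x)s$. So the rank is at most that of $\phi$ evaluated at the elements $w_j(\ell)\in D$. These lie in a commutative subfield, so this rank is at most $\rho$. Hence $\rank\phi(F)\leq\rho R_s(F)$.

If $\brank(F)=r$, there is a family $F_\epsilon$, polynomial in $\epsilon$, with $F_0=F$ and $R_s(F_\epsilon)\leq r$ for $\epsilon\neq0$ \cite[Ch.~20]{BCS}. Diagonalize the corresponding matrix over the Euclidean ring $D[\epsilon]$. A nonzero diagonal entry has only finitely many zeros in $\C$. So $\rank\phi(F)\leq\rank\phi(F_\epsilon)\leq\rho r$ for almost all $\epsilon$.
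\end{proof}

\begin{lemma}\label{supernat}
Let $z_1,\dots,z_{m-1}$ be rational numbers. Put $f(y)=\prod_i|y-z_i|$, and let $q(y)$ be the number of $i$ with $z_i<y$. Then
\[
(m-1)!\;\brank(\detn)\geq\sum_{q(y)=0}\beta_{0,y}f(y)-\sum_{q(y)\leq m-2}\beta_{q(y)+1,y}f(y).
\]
\end{lemma}

\begin{proof}
Write $z_i=a_i+b_i/e$ with integers $a_i$ and $0\leq b_i<e$. Following \cite{ES}, let $E$ be the pushforward of the exterior product of the bundles $\cO(a_i-1)^{e-b_i}\oplus\cO(a_i)^{b_i}$ along the symmetrization map $(\mathbb P^1)^{m-1}\to\mathbb P^{m-1}$. It is a vector bundle of rank $(m-1)!\,e^{m-1}$. By the K\"unneth formula, $E(-y)$ has cohomology only in degree $q(y)$, of dimension $e^{m-1}f(y)$.

Let $M=H^0_*(E)$ and $M'=H^0_*(E^*)$, and choose finite free covers $G\to M$ and $G''\to M'$. The pairing $M\times M'\to C$ gives a map $\phi:G\to(G'')^*$ of rank $\rank E$. Put $N=D\ox\cA$. Then $\rank\phi(\detn)$ is the rank of the natural map
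\[
\psi:(M\ox_CN)_0\to\Hom_C(M',N)_0.
\]
A minimal presentation of $N$ shows that the source has dimension at least $\sum_y(\beta_{0,y}-\beta_{1,y})h^0(E(-y))$.

By local and Serre duality, the cone of $M\to R\Hom_C(M',C)$ has cohomology $H^q_*(E)$ in cohomological degree $q$ for $1\leq q\leq m-2$, and no other cohomology. Taking the derived tensor product with $N$ gives
\[
\dim\ker\psi\leq\sum_{q=1}^{m-2}\dim\Tor^C_{q+1}(H^q_*(E),N)_0\leq\sum_{q=1}^{m-2}\sum_y\beta_{q+1,y}\,h^q(E(-y)).
\]
Now apply Lemma \ref{flat}.
\end{proof}

\begin{definition}
The family is \emph{ordered} if $y'-y\geq p'-p$ whenever $\beta_{p,y}\neq0$, $\beta_{p',y'}\neq0$ and $p<p'$.
\end{definition}

\begin{theorem}\label{prelim}
If there is an ordered family of length $m\geq2$, then
\[
\brank(\detn)\geq\frac{m}{2(m+n)-1}\binom{2n}{n}.
\]
\end{theorem}

\begin{proof}
For $1\leq p\leq m$, let $\zeta_p+\frac12$ be the least $y$ such that $\beta_{p',y}\neq0$ for some $p'\geq p$. Since $\beta_{0,0}$ and $\beta_{m,m+n}$ are nonzero,
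\[
\tfrac12\leq\zeta_1\leq\dots\leq\zeta_m\leq m+n-\tfrac12.
\]
If $\beta_{p,y}\neq0$, then $0\leq y\leq m+n$ and exactly $p$ of the $\zeta_j$ are less than $y$. In particular $\beta_{p,y}=(-1)^pc_y$.

Put $Q(y)=\prod_j(\zeta_j-y)$. Then $\mu_y:=c_yQ(y)\geq0$. Let $\zeta=\frac12(\zeta_1+\zeta_m)$ and $\delta=\frac12(\zeta_m-\zeta_1)$, and put
\[
g(y)=\frac1{(y-\zeta_1)(y-\zeta_m)}=\frac1{(y-\zeta)^2-\delta^2}.
\]
By \eqref{euler}, $\sum_yc_yP(y)=0$ for every polynomial $P$ of degree less than $m$, and $\sum_yc_y(-y)^m=m!\,h(1)$. Therefore
\begin{equation}\label{moments}
\sum_y\mu_y=m!\,h(1),\qquad\sum_y\mu_yg(y)=\sum_y\mu_yg(y)y=0.
\end{equation}

Apply Lemma \ref{supernat} to the numbers $\zeta,\zeta_2,\dots,\zeta_{m-1}$, so that $|c_y|f(y)=\mu_y|g(y)|\,|y-\zeta|$. The first sum there runs over $y<\zeta_1$, where $g>0$. The second runs over $\zeta_1<y<\zeta$, where $g<0$. Using \eqref{moments},
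\begin{align*}
(m-1)!\;\brank(\detn)&\geq\sum_{y<\zeta}\mu_yg(y)(\zeta-y)=\frac12\sum_y\mu_yg(y)\bigl(|y-\zeta|-\delta\bigr)\\
&=\frac12\sum_y\frac{\mu_y}{|y-\zeta|+\delta}.
\end{align*}
Finally, $|y-\zeta|+\delta=\max(\zeta_m-y,\,y-\zeta_1)\leq m+n-\frac12$.
\end{proof}

\section{Proof of Main Theorem}\label{secMain}

In view of Theorem \ref{prelim}, we need the following.

\begin{theorem}\label{ordered}
For every $m\leq2n-1$ there is an ordered family of length $m$.
\end{theorem}

We first construct the family. We then attach a complex of $S$-modules to any failure of the ordering, and use the action of $\fg$ on $\cA$ to show that this complex cannot exist.

\subsection*{The family}

A commuting family defines $2m$ commuting operators on $D\ox\Gamma\ox D$:
\[
w_j'(\alpha\ox\gamma\ox\beta)=\sum_a\alpha Y_{ja}\ox x_a\gamma\ox\beta,\qquad
w_j''(\alpha\ox\gamma\ox\beta)=\sum_a\alpha\ox x_a\gamma\ox Y_{ja}\beta.
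\]
They respect the outer $D$-bimodule structure. Put $u_j=w_j'-w_j''$. Let $\cH_{b,d}$ be the homology of the Koszul complex of $u_1,\dots,u_m$ at the term $\bigwedge^b\C^m\ox D\ox\Gamma_d\ox D$.

\begin{lemma}\label{family}
There are skew fields $\C(L)=D_0\subset D_1\subset\cdots$, with actions of the abstract group $L$ extending translation on $D_0$, and commuting $L$-invariant elements $w_j\in D_j\ox V$, such that for each $m$ the family $w_1,\dots,w_m$ over $D=D_m$ has the following properties.
\begin{enumerate}
\item[(a)] $\cH_{b,1}=0$ for $b\geq1$.
\item[(b)] Let $M$ be a graded $S$-module with finite dimensional graded pieces, and let $\ell_1,\dots,\ell_m\in V$. Then $\dim_D\cK_{q,z}(M)$ is at most the dimension of the Koszul homology $H_q(\ell_1,\dots,\ell_m;M)_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ there is nothing to prove. Given $D=D_m$, apply Proposition \ref{cohn} to the bimodule $\cN=\cH_{0,1}$, and put $D_{m+1}=D'$. The group $L$ acts on $\cN$, hence on $\cT$ and $D'$. Let $Z_a\in\cN$ be the class of $1\ox\xi_a\ox1$. The element $w_{m+1}=\sum_aZ_a\ox x_a$ is invariant. For $\gamma\in\Gamma_2$, the vanishing in $\cN$ of $u_j(1\ox\gamma\ox1)$ says that
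\[
\sum_{a,b}\gamma(x_ax_b)(Y_{ja}Z_b-Z_bY_{ja})=0.
\]
So $w_{m+1}$ commutes with $w_j$.

(a) Over $D'$, the Koszul complex of $u_1,\dots,u_m$ has homology $\cH'_{b,d}=D'\ox_D\cH_{b,d}\ox_DD'$. Adjoining $u_{m+1}$ replaces this complex by a mapping cone. So it suffices to show that $u_{m+1}:\cH'_{0,1}\to\cH'_{0,0}$ is injective. Its composite with the natural map $\cH'_{0,0}\to D'\ox_DD'$ is the injective map \eqref{deriv}.

(b) For $\ell\in V$, the rule $\alpha\ox\xi\ox\beta\mapsto\xi(\ell)\alpha\beta$ defines a bimodule map $\cN\to D$. This gives a homomorphism $\cT\to D$ sending $w_{m+1}$ to $\ell$. By Proposition \ref{cohn}, ranks do not increase under it. Now specialize the $w_j$ to the $\ell_j$ one at a time, starting with the last.
\end{proof}

From now on we use this family, with $1\leq m\leq2n-1$ and $D=D_m$.

\begin{lemma}\label{local}
If some $x\in V$ acts invertibly on the graded module $M$, then $\cK_{q,z}(M)=0$ for $q>0$.
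\end{lemma}

\begin{proof}
By direct limits we may assume $M=M'[x^{-1}]$ with $M'$ finitely generated. General linear forms are a filter regular sequence on $M'$, so their higher Koszul homology vanishes in large degrees. By Lemma \ref{family}(b), $\cK_{q,z}(M')=0$ for $q>0$ and $z\gg0$. Now localize.
\end{proof}

The action of $L$ on $D$ is not rational. Let $R\subset D$ be the sum of all finite dimensional rational subrepresentations. It is a subalgebra containing $\C[L]$ and all the $Y_{ja}$. An \emph{equivariant $R$-module} is a left or right $R$-module with a compatible rational action of $L$.

\begin{lemma}\label{rational}
Equivariant $R$-modules are free on invariant bases, and short exact sequences of them split. Lemma \ref{family}(a) remains true with $R$ in place of $D$.
\end{lemma}

\begin{proof}
An equivariant $\C[L]$-module $M$ equals $M^L\ox\C[L]$. So $R=D^L\ox\C[L]=\C[L]\ox D^L$, and taking invariants is an equivalence from equivariant $R$-modules to vector spaces over the skew field $D^L$. This proves the first statement.

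The space $\C[L]_k$ of functions of degree at most $k$ is a sum of isotypic components of $\C[L]$. Hence $R_k:=D^L\C[L]_k=\C[L]_kD^L$ and $R_kR_l\subset R_{k+l}$. The left and right dimensions of $R_k$ over $D^L$ equal $\dim\C[L]_k$, which is a polynomial in $k$ for large $k$. So for nonzero $\alpha,\beta\in R_l$ and large $k$, the subspaces $\alpha R_k$ and $\beta R_k$ of $R_{k+l}$ meet nontrivially, and likewise on the other side. Thus $R$ is an Ore domain. Its field of fractions $D^\circ$ lies in $D$, and $D$ is flat over $R$ on both sides.

Let $H$ be the analogue over $R$ of $\cH_{b,1}$, with $b\geq1$. By flatness $D\ox_RH\ox_RD=0$, so $D^\circ\ox_RH\ox_RD^\circ=0$. For $v\in H$, the element $v\ox1$ of $H\ox_RD^\circ$ is therefore killed on the left by some nonzero $\alpha\in R$. But $H$ is equivariant, so it is free on each side. Hence $\alpha v=0$, and then $v=0$.
\end{proof}

\subsection*{The obstruction complex}

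\begin{lemma}\label{kill}
Let $X$ be a complex of equivariant modules, and let $q,z$ be integers. There is a complex $I$ of equivariant modules, zero in homological degrees above $q$, and an equivariant chain map $X\to I$ that is injective on $\cK_{q,z}$, such that
\[
\cK_{q+t+1,\,z+t}(I)=0\quad\text{for all }t\geq0.
\]
\end{lemma}

\begin{proof}
Let $H$ be the homology of $\bigwedge^\bullet\C^m\ox R\ox X$ in bidegree $(q,z)$. By Lemma \ref{rational}, $H$ is a free right $R$-module, $H\ox_RD=\cK_{q,z}(X)$, and there is an equivariant $R$-linear chain map $\varphi$ from the degree $z$ part of this complex to $H$ that induces the identity on $H$.

Let $I$ be the Koszul cochain complex of the $w_j$ acting from the right on $H\ox\Gamma$. We index it so that
\[
I_{q-p}=\textstyle\bigwedge^p(\C^m)^*\ox H\ox\Gamma,\qquad\text{with $\Gamma_d$ in internal degree $z-p-d$}.
\]
A graded $S$-linear map $X_{q-p}\to I_{q-p}$ is the same as a linear map $(X_{q-p})_{z-p}\to\bigwedge^p(\C^m)^*\ox H$. So $\varphi$ corresponds to a chain map $X\to I$. Since $\varphi$ factors through the induced map of Koszul complexes, $X\to I$ is injective on $\cK_{q,z}$.

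The complex $\bigwedge^\bullet\C^m\ox R\ox I$ is a direct sum of copies of the Koszul complex of the $2m$ operators $w'_j,w''_j$ on $R\ox\Gamma\ox R$. Bidegree $(q+t+1,z+t)$ corresponds to exterior degree $m+t+1$ and to $\Gamma_1$. Replace the operators by $u_j,w''_j$, and filter by the exterior degree belonging to the $w''_j$, which is at most $m$. Then only the groups $\cH_{b,1}$ over $R$ with $b\geq t+1$ contribute, and they vanish by Lemma \ref{rational}. Extending scalars to $D$ completes the proof.
\end{proof}

Fix integers $y$ and $i$ with $0\leq i<m$. Call a complex $X$ with a chain map $X\to\cA$ \emph{admissible} if
\begin{equation}\label{adm}
\cK_{i+1,y}(X)\to\cK_{i+1,y}(\cA)\text{ is surjective,}\quad\text{and}\quad\cK_{i,z}(X)=0\text{ for all }z\geq y.
\end{equation}

\begin{lemma}\label{admExists}
There is an admissible complex of equivariant modules.
\end{lemma}

\begin{proof}
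Define the \emph{level} of a homogeneous element to be its internal degree minus its homological degree, and put $\lambda=y-i$.

\emph{Step 1: level $\lambda$.} Put $X^0=\cA$. Let $X^{k+1}$ be the homotopy fiber of the map $X^k\to I^k$ given by Lemma \ref{kill} for $(q,z)=(i-k,y-k)$. Then $\cK_{i-s+1,y-s}(I^k)=0$ for $0\leq s\leq k$. By the long exact sequence, $X^{k+1}\to X^k$ is surjective on $\cK_{i+1,y}$, and injective on $\cK_{i-s,y-s}$ for $0\leq s\leq k$. For $s=k$ it is also zero, because $X^k\to I^k$ is injective there. The complexes $X^k$ stabilize in each homological degree. Their limit $X$ has a map to $\cA$ that is surjective on $\cK_{i+1,y}$, and $\cK_{i-s,y-s}(X)=0$ for all $s\geq0$.

\emph{Step 2: truncation.} Let $G=\bigwedge^\bullet V\ox X$ be the Koszul complex of all the variables $x_a$, with differential $d_G$. The standard free resolution $S\ox G\to X$ is a quasi-isomorphism. Its differential is $d_G+\sum_ax_a\iota_a$, where $\iota_a$ is contraction with $\xi_a$. Here $d_G$ raises the level by one, while $\iota_a$ preserves the level and anticommutes with $d_G$.

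Let $G'\subset G$ be spanned by the elements of level less than $\lambda-1$ and the $d_G$-cycles of level $\lambda-1$. Then $X'=S\ox G'$ is an equivariant subcomplex. The quotient $S\ox(G/G')$ lies in levels at least $\lambda-1$, and $d_G$ is injective on the level $\lambda-1$ part of $G/G'$. So the groups $\cK$ of the quotient vanish on level $\lambda-1$. Hence $X'\to X$ is surjective on $\cK$ in level $\lambda-1$ and injective in level $\lambda$. Thus $X'\to\cA$ is surjective on $\cK_{i+1,y}$, and $\cK_{q,q+\lambda}(X')=0$ for $q\leq i$.

\emph{Step 3: higher levels.} We show by induction on $l\geq\lambda$ that $\cK_{q,q+l}(X')=0$ for all $q\leq i$. Taking $q=i$ will give \eqref{adm}. Step 2 is the case $l=\lambda$.

As $X'$ is a complex of free modules, $\bigwedge^\bullet V\ox X'$ is quasi-isomorphic to $G'$. So the combined Koszul complex $\bigwedge^\bullet V\ox\bigwedge^\bullet\C^m\ox D\ox X'$ has no homology in levels $\geq\lambda$. A spectral sequence with first page $\bigwedge^rV\ox\cK_{q,z}(X')$ converges to this homology. The term $\cK_{q,q+l}(X')$ with $r=0$ emits no differentials. It receives them only from subquotients of $\bigwedge^rV\ox\cK_{q-r+1,\,q+l-r}(X')$ with $r\geq1$. These have level $l-1$, so for $l>\lambda$ and $q\leq i$ they vanish by induction. Hence $\cK_{q,q+l}(X')=0$.
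\end{proof}

\begin{lemma}\label{admTorsion}
There is an admissible complex of torsion equivariant modules with no homology in degrees below $i-m$.
\end{lemma}

\begin{proof}
Start with the complex of Lemma \ref{admExists} and pass to its quotient truncation $X$ in degrees $\leq i$. The map to $\cA$ factors through $X$ because $i\geq0$. By \eqref{hyper}, the groups $\cK_{i,z}$ are unchanged. So $X$ is admissible.

Next we pass to local cohomology. Take equivariant injective resolutions $X\to J$ and $\cA\to J'$ and a compatible map $J\to J'$. Write $J_{\mathrm{tor}}$ and $J'_{\mathrm{tor}}$ for the torsion subcomplexes. An injective equivariant module is a summand of one coinduced from an injective graded module, so it has no higher local cohomology at $\fm$. Hence $J_{\mathrm{tor}}$ represents the local cohomology of $X$, and $\cA\to J'_{\mathrm{tor}}$ is a quasi-isomorphism. The homotopy fiber product $X'$ of $J_{\mathrm{tor}}$ and $\cA$ over $J'_{\mathrm{tor}}$ is a torsion complex, quasi-isomorphic to $J_{\mathrm{tor}}$, with a chain map to $\cA$.

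Forgetting the action of $L$, the cone of $J_{\mathrm{tor}}\to J$ is the \v Cech complex of $X$ on the variables $x_a$. It is built from localizations of $X$, shifted down by nonnegative amounts. By Lemma \ref{local} and \eqref{hyper}, its groups $\cK_{q,z}$ vanish for $q>i$. So $J_{\mathrm{tor}}\to J$ is surjective on $\cK_{i+1,y}$ and injective on $\cK_{i,z}$, and $X'$ is admissible.

Finally, $\cK_{q,z}(\tau_{<i-m}X')=0$ for $q\geq i$ by \eqref{hyper}. So the subcomplex $\tau_{\geq i-m}X'$ is admissible.
\end{proof}

\subsection*{The action of $\fg$}

The next lemma is the only place where we need $m\leq2n-1$.

\begin{lemma}\label{depth}
Let $M\in\mathbf O$ have a singular generalized central character, and let $W$ be a finite dimensional $\fg$-module. Then $\cK_{q,z}(W\ox M)=0$ for $q<m$.
\end{lemma}

\begin{proof}
As an $S$-module, $W\ox M$ has a finite filtration by shifts of $M$, so we may drop $W$. By direct limits we may assume that $M$ is nonzero and lies in $\cO^\fp$. Its graded dual $M^*$ is then a finitely generated equivariant $S$-module. It is also a $\fg$-module with a singular generalized central character. By Lemma \ref{family}(b) and duality, it suffices to find an $M^*$-regular sequence $\ell_1,\dots,\ell_m$. So we show that the depth $d$ of $M^*$ is at least $2n-1$.

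Suppose $d<2n-1$. The nonzero module $H^d_\fm(M^*)$ is dual to $\Ext_S^{n^2-d}(M^*,S)$, whose support is an $L$-stable cone of dimension at most $d$. Every nonzero $L$-stable closed cone of matrices contains the rank one matrices, which have dimension $2n-1$. So $H^d_\fm(M^*)$ is finite dimensional.

The torsion submodule of a $\fg$-module is a $\fg$-submodule, since $\fg_1$ acts nilpotently on $\fg$. Injective $U(\fg)$-modules are injective over $S$, since $U(\fg)$ is free over $S$. Hence $H^d_\fm(M^*)$ is a $\fg$-module with the generalized central character of $M^*$. This is impossible for a nonzero finite dimensional module.
\end{proof}

\begin{lemma}\label{admLie}
There is an admissible complex $Z$ in $\mathbf O_\cA$ such that $H_k(Z)$ is a direct sum of copies of $\cA$ for every $k\leq i$.
\end{lemma}

\begin{proof}
Let $X$ be the complex of Lemma \ref{admTorsion}. Its terms are unions of finite dimensional $\fp$-modules, so $U(\fg)\ox_{U(\fp)}X$ is a complex in $\mathbf O$. It has no homology below degree $i-m$, and $X\to\cA$ extends to it. The Poincar\'e--Birkhoff--Witt filtration is an increasing, exhaustive filtration by complexes of $S$-modules. Its quotients are $S^j(\fg_{-1})\ox X$ for $j\geq0$, with $S$ acting on $X$ only and internal degrees lowered by $j$. On the $j$th quotient, $\cK_{i,z}$ is $S^j(\fg_{-1})\ox\cK_{i,z+j}(X)$, which is zero for $z\geq y$. So the induced complex is admissible, and so is its summand $Z^0$ in $\mathbf O_\cA$.

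Put $\Theta=\bigoplus_\alpha T^\alpha T_\alpha$, as in Proposition \ref{transl}. This functor is exact and $\Theta\cA=0$. For $M\in\mathbf O_\cA$, the cokernel of the counit $\Theta M\to M$ is killed by every $T_\alpha$. All its composition factors are therefore $\cA$, and by complete reducibility it is a direct sum of copies of $\cA$.

Let $Z^{k+1}$ be the cone of $\Theta Z^k\to Z^k$. It has no homology below degree $i-m$. The map $Z^k\to\cA$ extends to $Z^{k+1}$ because $\Theta\cA=0$. By Lemma \ref{depth} and \eqref{hyper}, $\cK_{i-1,z}(\Theta Z^k)=0$. So $Z^k\to Z^{k+1}$ is surjective on $\cK_{i,z}$, and each $Z^k$ is admissible. The exact sequence
\[
\Theta H_s(Z^k)\to H_s(Z^k)\to H_s(Z^{k+1})\to\Theta H_{s-1}(Z^k)
\]
shows by induction that $H_s(Z^k)$ is a direct sum of copies of $\cA$ for $s<i-m+k$. Take $Z=Z^{m+1}$.
\end{proof}

\begin{lemma}\label{key}
Let $y\leq y'$. Suppose that $\cK_{q,y}(\cA)=\cK_{q,y'}(\cA)=0$ for all $q\notin\{i,i+1\}$. Then $\cK_{i+1,y}(\cA)=0$ or $\cK_{i,y'}(\cA)=0$.
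\end{lemma}

\begin{proof}
Let $Z$ be as in Lemma \ref{admLie}, and let $z\in\{y,y'\}$. By \eqref{hyper} and the hypothesis,
\[
\cK_{i+1,z}(\tau_{<0}Z)=0\qquad\text{and}\qquad\cK_{i-1,z}(\tau_{\geq1}Z)=0.
\]

Assume $\cK_{i+1,y}(\cA)\neq0$. By the first vanishing with $z=y$, the map $\tau_{\geq0}Z\to\cA$ is surjective on $\cK_{i+1,y}$. It factors through $H_0(Z)$. So $H_0(Z)$ is a nonzero direct sum of copies of $\cA$.

Now take $z=y'$. By the first vanishing, $\cK_{i,y'}(\tau_{\geq0}Z)$ injects into $\cK_{i,y'}(Z)=0$. By the second, it surjects onto $\cK_{i,y'}(H_0(Z))$. Hence $\cK_{i,y'}(\cA)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordered}]
We show by induction on $m$ that the family of Lemma \ref{family} is ordered. The case $m=0$ is trivial. Write $\beta$ for the Betti numbers of length $m$ and $\bar\beta$ for those of length $m-1$. The latter do not change when $D_{m-1}$ is extended to $D_m$. The mapping cone of $w_m$ gives
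\begin{equation}\label{cone}
\beta_{p,z}\leq\bar\beta_{p,z}+\bar\beta_{p-1,z-1}.
\end{equation}

Suppose that $\beta_{i,y'}\neq0$ and $\beta_{p,y}\neq0$, with $i<p$ and $y-y'<p-i$. By \eqref{cone} there are $e,e'\in\{0,1\}$ with $\bar\beta_{i-e',y'-e'}\neq0$ and $\bar\beta_{p-e,y-e}\neq0$. The inductive hypothesis excludes $i-e'<p-e$. So $e'=0$, $e=1$ and $p=i+1$, and hence $y\leq y'$.

Thus $\bar\beta_{i,y-1}$ and $\bar\beta_{i,y'}$ are nonzero. By the inductive hypothesis, $\bar\beta_{q,z}=0$ for $q\neq i$ and $y-1\leq z\leq y'$. By \eqref{cone}, $\beta_{q,y}=\beta_{q,y'}=0$ for $q\notin\{i,i+1\}$. This contradicts Lemma \ref{key}.
\end{proof}

Taking $m=2n-1$ in Theorems \ref{ordered} and \ref{prelim} gives
\[
\brank(\detn)\geq\frac{2n-1}{6n-3}\binom{2n}{n}=\frac13\binom{2n}{n},
\]
which is Theorem \ref{main}.

\section{Determinants of small size}

We prove Theorem \ref{small}. Take an ordered family of length $m=2n-1$. The coefficients in \eqref{euler} satisfy $c_{3n-1-y}=-c_y$, and the first half of them is as follows.
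\begin{center}\small
\begin{tabular}{cl}
\toprule
$n$&$c_0,c_1,c_2,\dots$\\
\midrule
4&$1,9,-55,65,120,-392$\\
5&$1,16,-89,16,751,-2000,2025,0$\\
6&$1,25,-116,-260,2590,-6146,4060,9196,-24200$\\
7&$1,36,-118,-972,6399,-12312,-6516,74088,-149058,132496,0$\\
8&$1,49,-71,-2359,12425,-13447,-75663,328257,$\\
&$\qquad-555912,273400,695800,-1656200$\\
\bottomrule
\end{tabular}
\end{center}
In each case the full sequence has $m$ sign changes. Number its runs of equal signs $0,\dots,m$, ignoring zeros. Since the family is ordered, $\beta_{p,y}=|c_y|$ for $y$ in run $p$, and all other Betti numbers vanish.

We apply Lemma \ref{supernat} with $z_p$ in run $p$ for $1\leq p\leq m-1$. The positive terms are then $y=0,1$. The negative terms come from those $y$ that lie in one of these runs and are less than its $z_p$.
\begin{center}\small
\begin{tabular}{cllr}
\toprule
$n$&$z_1,\dots,z_{m-1}$&negative terms&bound\\
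\midrule
4&$2,4,5,6,7,9$&$y=3$&$44$\\
5&$2,4,5,6,8,9,10,12$&$y=3$&$178.9\ldots$\\
6&$3,4,5,7,8,9,10,12,13,14$&$y=2,6$&$560.5\ldots$\\
7&$3,4,5,7,8,9,11,12,13,15,16,17$&$y=2,14$&$2189.2\ldots$\\
8&$3,4,6,7,8,10,11,12,13,15,16,17,19,20$&$y=2,5,9$&$8242.6\ldots$\\
\bottomrule
\end{tabular}
\end{center}
For example, when $n=4$ the bound is $(15120+9\cdot2880-65\cdot144)/6!=44$.

For $n=10$, the coefficients $c_0,c_1,c_2=1,81,296$ are all positive. In an ordered family the homological degree rises by at most one between consecutive degrees, so all three belong to homological degree $0$. Likewise $c_{27},c_{28},c_{29}$ belong to homological degree $19$. In the proof of Theorem \ref{prelim} we therefore have $\zeta_1\geq\frac52$ and $\zeta_{19}\leq\frac{53}2$. This gives $\brank(\det_{10})\geq\frac{19}{53}\binom{20}{10}>66233$.

\end{document}
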